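\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\M}{{\mathfrak M}_{\bp}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\one}{\mathbf 1}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple operator integrals and noncrossing diagrams]{Multiple operator integrals, triangular truncations, and noncrossing diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the semialgebraic step functions of $m$ variables whose multiple operator integrals satisfy a given H\"older type estimate in Schatten--von Neumann norms. They are the linear combinations of products of triangular truncations along noncrossing chords of a polygon. The result holds for all such functions if at most two exponents are finite, and for all exponents if no jump involves exactly three variables. Under the same assumptions we characterize piecewise smooth integrands with polyhedral discontinuities.
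\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Double operator integrals originate in the work of Daletskii and Krein \cite{DK} and of Birman and Solomyak \cite{BS}. Higher order perturbation theory requires their multilinear analogs
\begin{equation}\label{moi}
W=\int\cdots\int\Psi(x_1,\dots,x_m)\,dE_1(x_1)T_1\,dE_2(x_2)\cdots T_{m-1}\,dE_m(x_m).
\end{equation}
The basic problem is to find the integrands $\Psi$ for which
\begin{equation}\label{hol}
\|W\|_{\bS_r}\le C\|T_1\|_{\bS_{p_1}}\cdots\|T_{m-1}\|_{\bS_{p_{m-1}}},\qquad
\frac1r=\frac1{p_1}+\dots+\frac1{p_{m-1}}\le1.
\end{equation}
Peller \cite{Pe} treated the projective tensor product of $L^\infty$ spaces. The Haagerup tensor product was brought in by Juschenko, Todorov and Turowska \cite{JTT}, and Aleksandrov and Peller \cite{AP} found the sharp exponents for the Haagerup tensor product and estimates for its Haagerup-like variants. Beyond tensor products, \eqref{hol} is known for particular families, notably divided differences \cite{PSS}.

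The Haagerup tensor product misses the simplest discontinuous integrand $\one\{x_1<x_2\}$. This is the symbol of triangular truncation, which is bounded on $\bS_p$ for $1<p<\infty$ by Matsaev's theorem \cite{GK}. For $m=2$ there are structure theorems for idempotent integrands. Parcet, de la Salle and Tablate \cite{PST} showed that a smooth transverse idempotent is locally bounded on $\bS_p$, $p\in(1,\infty)\setminus\{2\}$, only if it is locally a triangular truncation. The case of the operator norm was settled by Beke, Goh, Hatami, Jaffe and Naylor (see \cite{Le}). For larger $m$ it is no longer enough to examine each surface of discontinuity by itself. For instance, the indicator of $\{x_1<x_3<x_2<x_4\}$ satisfies no estimate \eqref{hol}.

In this paper we obtain a global structure theorem for every $m$. Put the variables at the vertices of a polygon, and draw a factor $\one\{\varphi(x_i)<\psi(x_j)\}$ as the chord from $i$ to $j$. Let $\Psi$ be a semialgebraic function with finitely many values. Assume either that at most two of the exponents $p_1,\dots,p_{m-1},r'$ are finite, or that no jump of $\Psi$ involves exactly three variables. Theorem \ref{main} says that {\it \eqref{hol} holds if and only if $\Psi$ is a linear combination of products of triangular truncations along noncrossing chords, each truncation acting on a reflexive class $\bS_q$}. The same theorem gives an equivalent local test in terms of the jumps and double jumps of $\Psi$. The first assumption covers the operator norm, and also the standard situation of perturbation theory in which one operator is in $\bS_p$ and the others are bounded.

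For finite exponents it follows that, within the $m!$-dimensional space of functions of the relative order of the variables, those satisfying \eqref{hol} form a subspace whose dimension is a large Schr\"oder number (Theorem \ref{schr}). In \S\,\ref{smooth} we extend the local test to piecewise smooth integrands.

One case is not decided here, that of jumps in exactly three variables when at least three exponents are finite. Its model $\sgn(x_1+x_2+x_3)$ is the Schur multiplier form of the bilinear Hilbert transform. Jumps in four or more variables are shown to be impossible for all exponents.

Several ingredients have predecessors. The obstruction at crossing chords is a finite version of Fefferman's example \cite{Fe}, which was applied to the Fourier multiplier $\sgn(\xi_1+\xi_2)\sgn(\xi_2+\xi_3)$ in \cite[\S\,7]{MPTT}. The obstruction in four variables rests on the discovery of Austin, Eisner and Tao \cite{AET} that noncommutative correlations of length four can be arbitrary; we use a matrix model in place of their groups. Our condition on double jumps is a planar analog of the Steinmann relations of quantum field theory. The idea that such relations make a jump factorize, and pass to the factors, appears for the adjoint braid arrangement in the work of Liu, Norledge and Ocneanu \cite{LNO}. The decomposition theorem of \S\,\ref{suff} and the resulting characterizations are, to our knowledge, new.

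\section{\bf Preliminaries on multiple operator integrals and step functions}

We consider absolutely continuous spectral measures, so that integrands are defined almost everywhere. On a separable space each of them is a part of the spectral measure of multiplication by $x$ on $L^2(\R,\ell^2)$, and we work with the latter. An operator $T\in\bS_2$ on this space has a kernel $T(x,y)$ with values in $\bS_2(\ell^2)$. For $m\ge2$, $\Psi\in L^\infty(\R^m)$ and $T_1,\dots,T_m\in\bS_2$, put
$$
\Lambda_\Psi(T_1,\dots,T_m)=\int_{\R^m}\Psi(x)\trace\big(T_1(x_1,x_2)\cdots T_m(x_m,x_1)\big)\,dx.
$$
The integral converges absolutely and equals $\trace(WT_m)$ with $W$ as in \eqref{moi}.

Fix $\bp=(p_1,\dots,p_m)$ with $1\le p_j\le\infty$ and $\sum1/p_j=1$. The norm of $\bS_\infty$ is the operator norm. Denote by $\M$ the space of $\Psi$ such that
$$
|\Lambda_\Psi(T_1,\dots,T_m)|\le C\prod_j\|T_j\|_{\bS_{p_j}},\qquad T_j\in\bS_2,
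$$
normed by the best constant $C$. This is \eqref{hol} with $p_m=r'$. The following properties are immediate.
\begin{itemize}
\item[(M1)] The norm is invariant under an affine change of any one variable. It does not increase under multiplication by a function $h(x_j)$ with $|h|\le1$. Hence Fourier transforms of finite measures multiply $\M$ into itself.
\item[(M2)] The unit ball of $\M$ is closed under bounded convergence almost everywhere.
\item[(M3)] Consequently, if $\Psi\in\M$ and the {\it tangent function} $\Psi_x(v)=\lim_{\varepsilon\downarrow0}\Psi(x+\varepsilon v)$ exists for almost all $v$, then $\Psi_x\in\M$.
\end{itemize}

Arrange the vertices $1,\dots,m$ in a cycle and give the side from $j$ to $j+1$ the weight $1/p_j$. Deleting the sides of positive weight splits the vertices into arcs, which we call {\it blocks}. The number of blocks is the number of finite exponents. A {\it chord} is any pair of distinct vertices. It is {\it admissible} if its ends lie in different blocks, that is, if both arcs between them have weight in $(0,1)$. Chords $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$ are said to {\it cross}.

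A {\it step function} is a finite linear combination of indicators of semialgebraic sets. We use the standard facts on dimension, stratification and cylindrical cell decomposition from \cite{BCR}. A property holds at {\it generic} points of a set if it holds outside a semialgebraic subset of smaller dimension.

We call $x$ a {\it jump point} of $\Psi$ if $\Psi=c_0+c_1\sgn F$ almost everywhere near $x$, where $c_1\ne0$ and $F$ is real analytic with $F(x)=0$, $\nabla F(x)\ne0$. Its {\it type} is the set $\{j:\partial_jF(x)\neq0\}$. We call $x$ a {\it crossing point} if, near $x$,
\begin{equation}\label{cross}
\Psi=c_0+c_1\sigma+c_2\tau+c_3\sigma\tau,\qquad
\sigma=\sgn(x_k-\alpha(x_i)),\quad\tau=\sgn(x_l-\beta(x_j)),
\end{equation}
with $c_3\ne0$. Here $i<j<k<l$, the functions $\alpha,\beta$ are analytic with nonzero derivatives, and both differences vanish at $x$.

A {\it wall of type} $\{i\}$ is a hyperplane $x_i=c$. A {\it wall of type} $\{i,j\}$ is a set $\{x:x_i\in I,\ x_j=\gamma(x_i)\}$, where $\gamma$ is analytic and semialgebraic on an open interval $I$ and $\gamma'\ne0$. A {\it system of walls} is a finite family of walls with closed union in which walls of the same type are disjoint.

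\begin{lem}\label{walls}
Let $\Psi$ be a step function whose jump points all have types with at most two elements. Then, up to a null set, $\Psi$ is locally constant outside a system of walls. The system can be chosen so that each two-element type in it is the type of a jump point.
\end{lem}

\Pf Let $Z$ be the semialgebraic set of points near which $\Psi$ is not almost everywhere constant. A semialgebraic set of codimension at least two does not disconnect a ball. Therefore $Z$ is the closure of finitely many connected analytic semialgebraic hypersurfaces consisting of jump points. On each of them, by analyticity, there is a type that is attained generically, and the other components of the normal vanish identically. If this type is $\{i\}$, the hypersurface lies in a hyperplane $x_i=c$. If it is $\{i,j\}$, the projection to the $(x_i,x_j)$-plane has rank one, and so its image has dimension one. For each pair $\{i,j\}$, the closure of the union of these images is covered by finitely many disjoint monotone analytic graphs together with finitely many lines parallel to the axes. $\bl$

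\medskip

Conversely, let $\Psi$ be locally constant outside a system of walls. Then the type of every jump point is contained in the type of a wall. Suppose that the types of two walls $V,V'$ cross. No relation between one or two coordinates holds on an open piece of $V\cap V'$ except the two defining ones. Hence a generic point of $V\cap V'$ lies on no third wall, and $\Psi$ has the form \eqref{cross} near it. Crossing points are never isolated in the manifold of codimension two on which both differences in \eqref{cross} vanish: they fill an open piece of it. Thus
\begin{equation}\label{gen}
\text{$\Psi$ has no crossing points}\iff c_3=0\text{ at generic points of all such }V\cap V'.
\end{equation}

\section{\bf Boundedness: decomposition into noncrossing products}\label{suff}

A {\it noncrossing product} is a function
\begin{equation}\label{ncp}
\prod_{j=1}^mh_j(x_j)\prod_{\{i,j\}\in G}\one\{\varphi_{ij}(x_i)<\varphi_{ji}(x_j)\},
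\end{equation}
where the $h_j$ are indicators of intervals, the $\varphi_{ij}$ are real semialgebraic functions, and $G$ is a set of admissible chords no two of which cross. Let $\cN$ be the linear span of these products. Let $\cS$ be the class of step functions satisfying the following conditions.
\begin{itemize}
\item[(I)] The type of every jump point is a single vertex or an admissible chord.
\item[(II)] There are no crossing points.
\end{itemize}
Passing to a common system of walls and using \eqref{gen}, we see that $\cS$ is a linear space. It contains $\cN$, since \eqref{ncp} has no two walls of crossing types.

\begin{thm}\label{dec}
Every function in $\cS$ belongs to $\cN$, and $\cN\subset\M$.
\end{thm}

\Pf We begin with the inclusion $\cN\subset\M$. We use Matsaev's theorem in the following form (see \cite{GK}): for $1<q<\infty$ and real Borel functions $\varphi,\psi$, multiplication of kernels by $\one\{\varphi(x)<\psi(y)\}$ is bounded on $\bS_q$, with a bound depending only on $q$.

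We argue by induction on the number of chords in \eqref{ncp}. For $G=\varnothing$ we apply H\"older's inequality. Otherwise, choose a shortest arc whose ends form a chord of $G$, say the arc from $i$ to $j$, and let $1/q\in(0,1)$ be its weight. No interior vertex of the arc is an end of a chord of $G$, for such a chord would cross $\{i,j\}$ or subtend a shorter arc. Integration over the interior variables produces the operator $A=T_ih_{i+1}T_{i+1}\cdots h_{j-1}T_{j-1}$, whose norm in $\bS_q$ is at most the product of the norms of the $T$'s. The factor attached to $\{i,j\}$ replaces $A$ by its truncation. What remains is a form of the same kind in which the arc has become one side with exponent $q$. It has one chord fewer, and its chords are still admissible. This proves the inclusion.

The classes $\cS$ and $\cN$ make sense for any partition of a cycle into arcs. Such a partition induces one on every subset of the vertices. We prove that $\cS\subset\cN$ for all partitions, by induction on $m\ge1$.

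If there is only one block, Lemma \ref{walls} shows that $\Psi\in\cS$ is a combination of indicators of boxes. Otherwise, relabel the vertices cyclically so that $m-1$ and $m$ lie in different blocks. For $1\le a\le m$, let $\cS_a$ consist of the functions in $\cS$ having no jump points of types $\{l,m\}$, $l<a$. Thus $\cS_1=\cS$. We show that $\cS_a\subset\cN$ by descending induction on $a$.

If $\Psi\in\cS_m$, then $x_m$ occurs only in walls of type $\{m\}$. Hence $\Psi$ is a finite sum of functions $\one_I(x_m)\Psi_I(x_1,\dots,x_{m-1})$ over disjoint intervals $I$. Each $\Psi_I$ satisfies (I) and (II), and the induction on $m$ applies.

Now let $\Psi\in\cS_a$ with $a<m$. If $\{a,m\}$ is not admissible, then $\Psi\in\cS_{a+1}$. Otherwise, take a system of walls as in Lemma \ref{walls}, and let $U=\{x_a\in I,\ x_m=\gamma(x_a)\}$ be one of its walls of type $\{a,m\}$. On $U$ we use the coordinates
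$$
y=(x_1,\dots,x_{a-1}),\qquad t=x_a=\gamma^{-1}(x_m),\qquad z=(x_{a+1},\dots,x_{m-1}).
$$
The jump of $\Psi$ across $U$ is the step function
$$
J(y,t,z)=\Psi(y,t,z,\gamma(t)+0)-\Psi(y,t,z,\gamma(t)-0).
$$
The key point is that it factorizes.

\begin{lem}\label{fact}
The interval $I$ can be split by finitely many points into intervals $I'$ on each of which $J$ is a finite sum of products $J'(y,t)J''(t,z)$ with the following property. When extended by zero for $t\notin I'$, the functions
$$
\Psi'(x_1,\dots,x_a)=J'(y,x_a),\qquad\Psi''(x_{a+1},\dots,x_m)=J''(\gamma^{-1}(x_m),z)
$$
satisfy {\rm(I)} and {\rm(II)} for the induced partitions.
\end{lem}

We postpone the proof of the lemma and complete that of the theorem. By the induction on $m$, the functions $\Psi'$ and $\Psi''$ are combinations of noncrossing products. Chords inside $\{1,\dots,a\}$, chords inside $\{a+1,\dots,m\}$ and the chord $\{a,m\}$ do not cross one another. Therefore
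\begin{equation}\label{Phi}
\Phi=\one\{x_m>\gamma(x_a)\}\sum\Psi'\Psi''\in\cN.
\end{equation}
The function $\Phi$ vanishes for $x_a\notin I'$. The only wall of $\Phi$ that links the two groups of variables is $U$, so $\Phi\in\cS_a$. The jump of $\Phi$ across $U$ equals $J$ for $t\in I'$.

Subtract from $\Psi$ the functions $\Phi$ corresponding to all $U$ and $I'$. The difference lies in $\cS_a$ and has zero jump at generic points of every wall of type $\{a,m\}$. It therefore lies in $\cS_{a+1}\subset\cN$. $\bl$

\medskip

{\bf Proof of Lemma \ref{fact}.} The function $J$ is locally constant outside the traces on $U$ of the other walls of $\Psi$. These traces are walls in the variables $(y,t,z)$.

{\it Step 1: $J$ has no jump linking $y$ and $z$.} Such a jump would occur on the trace of a wall $V$ of type $\{u,v\}$ with $u<a<v<m$. This chord crosses $\{a,m\}$. At a generic point of $U\cap V$ the jump of $J$ is $\pm4c_3$, which is zero by \eqref{gen}. By Lemma \ref{walls}, $J$ is locally constant outside finitely many walls, each involving only $(y,t)$ or only $(t,z)$.

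{\it Step 2: the remaining jumps are admissible.} In the group $(y,t)$ we assign $t$ to the vertex $a$. Since $\Psi$ has no walls of types $\{l,m\}$, $l<a$, a jump of $J$ in two of these variables comes from a wall of $\Psi$ of the same type, and so it is admissible.

In the group $(t,z)$ we assign $t$ to the vertex $m$. A jump in two of the variables $z$ is admissible for the same reason. The block of $m$ is an arc that contains neither $m-1$ nor $a$, so it does not meet $\{a+1,\dots,m-1\}$. Thus all chords $\{v,m\}$ with $a<v<m$ are admissible.

{\it Step 3: $J$ has no crossing points within either group.} Suppose that it has one, with chords $e$ and $e'$, where $e$ does not involve $t$. Choose the crossing point $x\in U$ generically on the corresponding manifold of codimension two in $U$. Then only the following walls of $\Psi$ can pass through $x$:
\begin{itemize}
\item the wall $U$, and a wall $V$ of type $e$;
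\item a wall of type $e'$, if $e'$ does not involve $t$;
\item walls of types $\{w,a\}$ and $\{w,m\}$, if $e'$ joins a vertex $w$ to $t$.
\end{itemize}
In the last case $w$ lies between the ends of $e$, while $a$ and $m$ do not. Hence the types of all these walls other than $U$ and $V$ cross $e$.

Let $K$ be the jump of $\Psi$ across $V$, regarded as a function on $V$. By \eqref{gen}, $K$ has no jump across the traces of walls whose types cross $e$. So $K$ is constant on each of the two parts into which $U$ divides a small neighborhood of $x$ in $V$. At generic points of $U\cap V$, the jump of $J$ across $V$ equals the jump of $K$ across $U$. It is therefore constant near $x$. But near a crossing point it takes two different values, a contradiction.

{\it Step 4: factorization.} Take cylindrical cell decompositions of the $(t,y)$-space and of the $(t,z)$-space, with $t$ as the first coordinate. We require that they be compatible with the walls of Step 1 and induce the same partition of $I$. Let $I'$ be an open interval of this partition, and let $C_\lambda$ and $D_\kappa$ be the open cells over $I'$. The set
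$$
\{(y,t,z):(t,y)\in C_\lambda,\ (t,z)\in D_\kappa\}
$$
is a cell that misses the walls, so $J$ has a constant value $M_{\lambda\kappa}$ on it. Choose a matrix $L$ with $MLM=M$, and put
$$
J'_\nu=\sum_\lambda M_{\lambda\nu}\one_{C_\lambda},\qquad J''_\mu=\sum_\kappa M_{\mu\kappa}\one_{D_\kappa}.
$$
Then $J=\sum_{\nu,\mu}L_{\nu\mu}J'_\nu J''_\mu$ almost everywhere over $I'$.

Given $t_0\in I'$, pick $z_0$ with $(t_0,z_0)\in D_\nu$. Then $J(y,t,z)=J'_\nu(y,t)$ for $(t,z)$ near $(t_0,z_0)$ and almost all $y$. Thus every jump point or crossing point of $J'_\nu$ over $I'$ yields one of $J$ in the same variables. The same holds for $J''_\mu$. Extension by zero adds only walls $t=\rm const$. Steps 2 and 3 now give (I) and (II). $\bl$

\section{\bf The converse: singularities that cannot occur}

The results of this section do not require $\Psi$ to be a step function.

\begin{thm}\label{conv}
Let $\Psi\in\M$. Then
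\begin{itemize}
\item[(a)] the type of a jump point contains at most one vertex of each block;
\item[(b)] $\Psi$ has no crossing points;
\item[(c)] the type of a jump point has at most three elements.
\end{itemize}
\end{thm}

We test $\Psi$ on matrices by means of the following lemma.

\begin{lem}\label{restr}
Let $i_1<\dots<i_k$ be vertices, and let $1/q_s$ be the weight of the arc from $i_s$ to $i_{s+1}$, where $i_{k+1}=i_1$. Let $X_j\subset\R$ be finite sets, consisting of one point for $j\notin\{i_1,\dots,i_k\}$. Suppose that $\Psi\in\M$ is constant near each point of $X=\prod X_j$. Then
$$
\Big|\sum_{x\in X}\Psi(x)\trace\big(P_{i_1}(x_{i_1})A_1\cdots P_{i_k}(x_{i_k})A_k\big)\Big|\le\|\Psi\|_{\M}\prod_s\|A_s\|_{\bS_{q_s}}
$$
for all operators $A_s$ and all orthogonal resolutions of the identity $\{P_j(u)\}_{u\in X_j}$ on a finite-dimensional Hilbert space.
\end{lem}

\Pf By the polar decomposition, each $A_s$ is a product of operators $T_j$, one for each side of its arc, with $\prod\|T_j\|_{\bS_{p_j}}=\|A_s\|_{\bS_{q_s}}$. At the vertices other than $i_1,\dots,i_k$ put $P_j=I$. Let $e_u\in L^2(\R)$ be the normalized indicator of a short interval around $u$, and define isometries $V_jv=\sum_{u\in X_j}e_u\otimes P_j(u)v$. The sum in question is the value of $\Lambda_\Psi$ at the operators $V_jT_jV_{j+1}^*$. $\bl$

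\medskip

{\bf Proof of Theorem \ref{conv}.} Suppose that $\Psi$ has a jump point of type $S$. By (M3) and (M1),
\begin{equation}\label{model}
\sgn\sum_{j\in S}\pm x_j\in\M\quad\text{for every choice of signs}.
\end{equation}
In Lemma \ref{restr} we take the sets $X_{i_s}$ to be $\{1,\dots,N\}$, shifted by $1/2$ where needed, and the other sets to be $\{0\}$. Put $\theta(n)=\sgn(n+1/2)$ for integer $n$.

(a) Suppose that two vertices of $S$ lie in one block. We apply the lemma with $k=2$; the exponents are $1$ and $\infty$. It follows that the matrices $\{\theta(n-n')\}_{n,n'\le N}$ are uniformly bounded Schur multipliers in the operator norm. But their norms grow like $\log N$, see \cite{KP}.

(b) Suppose that there is a crossing point. By (M3), (M1) and the lemma with $k=4$, we obtain a bound independent of $N$ for the symbol
$$
c_0+c_1\theta(s)+c_2\theta(t)+c_3\theta(s)\theta(t),\qquad s=n_1-n_3,\quad t=n_2-n_4,
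$$
where $c_3\ne0$. Let $\omega=e^{2\pi i/N}$. On $\mathbb C^N$ with its coordinate projections, take the unitary matrices
$$
A_1=A_3=N^{-1/2}\{\omega^{nn'}\},\qquad A_2=A_4=N^{-1/2}\{\omega^{-nn'}\}.
$$
The product of their norms is $N$, and the product of their entries around the cycle is $N^{-2}\omega^{st}$. Thus a symbol $u(s)v(t)$ gives the value
$$
B(u,v)=\sum_{|s|,|t|<N}\Big(1-\frac{|s|}N\Big)\Big(1-\frac{|t|}N\Big)u(s)v(t)\,\omega^{st}.
$$
The Fej\'er kernel $\sum_t(1-|t|/N)\omega^{st}$ vanishes for $0<|s|<N$. Hence $B(1,1)=B(\theta,1)=B(1,\theta)=N$. Next, $\theta=\sgn+\delta_0$, and so $B(\theta,\theta)=1+B(\sgn,\sgn)$. For $0<s<N$,
$$
\sum_{t=1}^{N-1}\Big(1-\frac tN\Big)\sin\frac{2\pi st}N=\frac12\cot\frac{\pi s}N.
$$
Therefore
$$
B(\sgn,\sgn)=2i\sum_{s=1}^{N-1}\Big(1-\frac sN\Big)\cot\frac{\pi s}N=2i\sum_{0<s<N/2}\Big(1-\frac{2s}N\Big)\cot\frac{\pi s}N.
$$
For large $N$ this has modulus at least $cN\log N$, a contradiction.

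(c) Suppose that $S$ has at least four elements. Then the lemma gives a bound $C$, independent of $N$, for the symbol $\theta(n_1-n_2+n_3-n_4)$.

We first pass to functions on the circle, by the usual transference argument. Let $f_1,\dots,f_4$ be trigonometric polynomials whose values are $d\times d$ contractions. The block Toeplitz matrices $A_s=\{\hat f_s(n-n')\}_{n,n'\le N}$ are contractions, so $\prod\|A_s\|_{\bS_{q_s}}\le Nd$. Dividing by $Nd$ and letting $N\to\infty$, we find that
$$
\frac1d\Big|\sum_{k_1+\dots+k_4=0}\theta(k_1+k_3)\trace\big(\hat f_1(k_1)\hat f_2(k_2)\hat f_3(k_3)\hat f_4(k_4)\big)\Big|\le C.
$$
Let $\Theta$ be the Fourier multiplier with symbol $\theta$. In terms of matrix entries and normalized Lebesgue measure, the last inequality reads
\begin{equation}\label{four}
\frac1d\Big|\sum_{\alpha,\beta,\gamma,\delta}\int_\T\Theta\big(f_1^{\alpha\beta}f_3^{\gamma\delta}\big)f_2^{\beta\gamma}f_4^{\delta\alpha}\Big|\le C.
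\end{equation}
For fixed $d$ the left-hand side is continuous in the $L^4$ norms. Taking Fej\'er means, we extend \eqref{four} to all measurable functions whose values are contractions.

Divide $\T$ into $M$ equal arcs $I_a$, and let $g(a,b)=\pm1$ be arbitrary signs. On $\ell^2(\{0,1\}^M)$, let $X_a$ flip the $a$th coordinate of $\varepsilon\in\{0,1\}^M$, and let $Z_b$ be multiplication by $\prod_ag(a,b)^{\varepsilon_a}$. These operators are unitary and $X_aZ_bX_aZ_b=g(a,b)I$. Put
$$
f_1=f_3=\sum_a\one_{I_a}X_a,\qquad f_2=f_4=\sum_b\one_{I_b}Z_b.
$$
Then \eqref{four} becomes $\big|\sum_{a,b}g(a,b)\int_{I_b}\Theta\one_{I_a}\big|\le C$. The imaginary part of $\Theta\one_{I_a}$ is the conjugate function $H\one_{I_a}$. Choosing the signs suitably, we get
$$
\sum_{a,b}\Big|\int_{I_b}H\one_{I_a}\Big|\le C.
$$
The kernel of $H$ is $\cot\frac{t-s}2$. So the term with $a,b$ at cyclic distance $\rho$, $2\le\rho\le M/4$, is at least $c/(M\rho)$. The sum is thus at least $c\log M$, and we reach a contradiction as $M\to\infty$. $\bl$

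\section{\bf Characterization of step integrands}

We can now state the main result.

\begin{thm}\label{main}
Let $\Psi$ be a step function on $\R^m$. Suppose that at most two of the exponents $p_j$ are finite, or that $\Psi$ has no jump point whose type has exactly three elements. The following are equivalent:
\begin{itemize}
\item[(i)] $\Psi\in\M$;
\item[(ii)] $\Psi$ satisfies {\rm(I)} and {\rm(II)};
\item[(iii)] $\Psi$ is a finite linear combination of noncrossing products \eqref{ncp}.
\end{itemize}
\end{thm}

\Pf Theorem \ref{dec} gives (ii)$\Rightarrow$(iii)$\Rightarrow$(i). Assume (i). If at most two exponents are finite, there are at most two blocks, and types have at most two elements by Theorem \ref{conv}(a). Under the other assumption this follows from Theorem \ref{conv}(c). Parts (a) and (b) of that theorem now give (I) and (II). $\bl$

\medskip

In particular, a step function without jumps in exactly three variables that satisfies \eqref{hol} for one system of exponents satisfies it whenever all $p_j\in(1,\infty)$. By \eqref{model}, a jump of type $\{i,j,k\}$ can occur in $\M$ only if $\sgn(x_i+x_j+x_k)\in\M$.

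For the rest of this section, let $1<p_j<\infty$ for all $j$, so that every chord is admissible. Consider a convex polyhedron each of whose facets is given by an equation in at most two variables. By Theorem \ref{main}, {\it its indicator belongs to $\M$ if and only if no two facets of crossing types meet in a face of codimension two}.

For example, the cone $\{\max(x_1,x_2)<\min(x_3,x_4)\}$ has facets of types $\{1,3\}$ and $\{2,4\}$. They meet only on the diagonal, so its indicator belongs to $\M$. The indicator of $\{x_1<x_3<x_2<x_4\}$ does not.

A function is {\it order invariant} if it is constant on each of the $m!$ cones $\{x_{\pi(1)}<\dots<x_{\pi(m)}\}$.

\begin{thm}\label{schr}
The order invariant functions in $\M$ form a space of dimension $s_m$, where
$$
s_1=1,\qquad s_m=s_{m-1}+\sum_{a=1}^{m-1}s_as_{m-a}.
$$
These are the large Schr\"oder numbers $1,2,6,22,90,394,\dots$
\end{thm}

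\Pf By Theorem \ref{main}, the space in question is the space $\cO_m$ of order invariant functions in $\cS$. Put $\cO_{m,a}=\cO_m\cap\cS_a$. Then $\cO_{m,1}=\cO_m$ and $\cO_{m,m}=\cO_{m-1}$.

Let $a<m$, and send $\Psi\in\cO_{m,a}$ to its jump $J$ across $x_m=x_a$. The kernel of this map is $\cO_{m,a+1}$. In Step 4 of the proof of Lemma \ref{fact} we can take for $C_\lambda$ and $D_\kappa$ the cones on which the order of the variables is fixed. Hence $J$ belongs to the span of the products $J'(y,t)J''(t,z)$ with $J'\in\cO_a$ and $J''\in\cO_{m-a}$. By \eqref{Phi}, every element of this span occurs. The span has dimension $\dim\cO_a\cdot\dim\cO_{m-a}$, as one sees by fixing $t$. Summing over $a$ gives the recursion. $\bl$

\section{\bf Piecewise smooth integrands}\label{smooth}

We return to arbitrary $\bp$. Consider finitely many affine hyperplanes in $\R^m$, and let $C$ run over the components of their complement, the {\it chambers}. A {\it piecewise smooth function} is a function
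\begin{equation}\label{pw}
\Psi=\sum_C\psi_C\one_C,\qquad\psi_C\in C_c^\infty(\R^m).
\end{equation}
Its tangent functions $\Psi_x$ exist at all points and are step functions.

\begin{thm}\label{loc}
A piecewise smooth function $\Psi$ belongs to $\M$ if and only if $\Psi_x\in\M$ for every $x\in\R^m$.
\end{thm}

\Pf Necessity is (M3). For sufficiency we prove a quantitative statement. Let $Q$ be a linear subspace of $\R^m$. We regard a function on $Q$ as a function on $\R^m$ by composing it with the orthogonal projection. Fix finitely many hyperplanes in $Q$ and a compact set $K\subset Q$. We claim that there are $s\ge1$ and $A$ such that
\begin{equation}\label{est}
\|\Psi\|_{\M}\le A\max_C\|\psi_C\|_{C^s}
\end{equation}
for every $\Psi=\sum\psi_C\one_C$ on $Q$ whose coefficients are smooth and supported in $K$ and whose tangent functions all lie in $\M$.

We use induction on $\dim Q$, the case $\dim Q=0$ being trivial. Multiplication by a smooth function multiplies each tangent function by a constant. By a partition of unity, we may therefore assume that $K$ is a small neighborhood of a given point. Move this point to $0$ and discard the hyperplanes that do not contain it. Let $F$ be the intersection of the remaining ones, with $F=Q$ if there are none.

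Suppose first that $F\ne\{0\}$. Write $Q=F\oplus Q'$ orthogonally and take the Fourier transform along $F$:
$$
\Psi(y+v)=\int_Fe^{i\langle\xi,y\rangle}\Psi^\xi(v)\,d\xi,\qquad y\in F,\quad v\in Q'.
$$
The functions $\Psi^\xi$ are piecewise smooth on $Q'$, with coefficients supported in a fixed compact set. The tangent function of $\Psi^\xi$ at $v$ is a weighted integral over $y$ of the functions $\Psi_{y+v}$. These lie in a finite-dimensional subspace of $\M$, and so the integral is in $\M$. The induction hypothesis and integration by parts give
$$
\|\Psi^\xi\|_{\M}\le A'(1+|\xi|)^{-m-1}\max_C\|\psi_C\|_{C^{s'}}
$$
for some $s'$ and $A'$. By (M1), integration over $\xi$ yields \eqref{est}.

Suppose now that $F=\{0\}$. The hyperplanes through a point $x\ne0$ all contain the line $\R x$. Hence the first case applies near $x$, and \eqref{est} holds for coefficients supported in any fixed compact subset of $Q\setminus\{0\}$.

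Choose $\chi\in C_c^\infty(Q)$ equal to $1$ near $0$. The function $\Psi_0$ lies in a fixed finite-dimensional subspace of $\M$. By (M1), the norm of $\chi\Psi_0$ in $\M$ is at most a constant times $\max|\psi_C(0)|$. Put $R=\Psi-\chi\Psi_0$. The coefficients of $R$ vanish at $0$, and its tangent functions lie in $\M$ by (M3).

Take $\eta\in C_c^\infty(Q\setminus\{0\})$ with $\sum_{k\in\mathbb Z}\eta(2^kx)=1$ for $x\ne0$. Then, for some $k_0$ depending only on the supports,
$$
R(x)=\sum_{k\ge k_0}R_k(2^kx),\qquad R_k(x)=\eta(x)R(2^{-k}x).
$$
The tangent functions of $R_k$ are multiples of those of $R$. Its coefficients are supported in the support of $\eta$, and their $C^s$ norms are at most a constant times $2^{-k}\max\|\psi_C\|_{C^s}$. The same bound therefore holds for $\|R_k\|_{\M}$. Dilations preserve the norm, so we may sum over $k$ by (M2). This proves \eqref{est}. $\bl$

\medskip

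The {\it type} of a hyperplane is the set of variables that occur in its equation. We say that $\Psi$ is {\it continuous across} a hyperplane if its two one-sided limits agree at generic points of it.

\begin{thm}\label{pws}
Let $\Psi$ be as in \eqref{pw}. Suppose that at most two of the $p_j$ are finite, or that $\Psi$ is continuous across every hyperplane whose type has exactly three elements. Then $\Psi\in\M$ if and only if the following two conditions hold.
\begin{itemize}
\item[(I$'$)] $\Psi$ is continuous across every hyperplane whose type is neither a single vertex nor an admissible chord.
\item[(II$'$)] At generic points of the intersection of two hyperplanes of crossing types, the limits of $\Psi$ from the four quadrants satisfy
$$
\Psi^{++}-\Psi^{+-}-\Psi^{-+}+\Psi^{--}=0.
$$
\end{itemize}
\end{thm}

\Pf Any third hyperplane containing the intersection in (II$'$) involves four variables. So under (I$'$) the four limits exist.

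The jump of $\Psi_x$ at a generic point $v$ of a hyperplane is the limit, as $\varepsilon\downarrow0$, of the jumps of $\Psi$ at the points $x+\varepsilon v$. The same is true of the alternating sums in (II$'$). Thus (I$'$) and (II$'$) imply that every $\Psi_x$ satisfies (I) and (II). Theorems \ref{dec} and \ref{loc} then give $\Psi\in\M$.

Conversely, let $\Psi\in\M$. At a generic point $x$ of a hyperplane, a nonzero jump of $\Psi$ makes $0$ a jump point of $\Psi_x$ of the same type. Since $\Psi_x\in\M$, parts (a) and (c) of Theorem \ref{conv}, together with the hypothesis, give (I$'$). If (II$'$) failed at a generic point $x$, then $0$ would be a crossing point of $\Psi_x$, which is excluded by part (b). $\bl$

\end{document}
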